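\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\operatorname{Gal}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Multiple zeta values and integral coordinates of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A sequence $\kk=(k_1,\dots,k_l)$ of positive integers with $k_l\geq2$ is called an admissible index of weight $k_1+\dots+k_l$. Its multiple zeta value is
$$
\zeta(\kk)=\sum_{0<m_1<\dots<m_l}m_1^{-k_1}\cdots m_l^{-k_l}.
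$$
For $n\geq2$ we write $I_n$ for the set of the $2^{n-2}$ admissible indices of weight $n$, and we put
$$
\mathcal Z_n=\sum_{\kk\in I_n}\Z\,\zeta(\kk),\qquad
L_n=\sum_{\kk\in I_n}\Q\,\zeta(\kk),\qquad
\sum_{n\geq0}d_nt^n=\frac1{1-t^2-t^3}.
$$
Zagier \cite{Z} conjectured that $\dim L_n=d_n$. Terasoma \cite{T} and Deligne--Goncharov \cite{DG} proved that $\dim L_n\leq d_n$. Equivalently, there are real numbers $\omega_1,\dots,\omega_{d_n}$ and integers $a_i(\kk)$ such that
\begin{equation}\label{eq:coord}
\zeta(\kk)=a_1(\kk)\omega_1+\dots+a_{d_n}(\kk)\omega_{d_n}\qquad(\kk\in I_n).
\end{equation}

These proofs give no information on the size of the $a_i(\kk)$. Later work made the spanning set explicit. Brown \cite{B} showed that $L_n$ is spanned by the $d_n$ Hoffman values, those with all $k_j\in\{2,3\}$. Hirose \cite{H} showed that odd denominators suffice for this. He obtains the coefficients by inverting a matrix of size $2^{n-2}-d_n$, and Cramer's rule allows them exponentially many digits. Hirose, Maesaka, Seki and Watanabe \cite{HMSW} gave expansions with integer coefficients, but they use a Fibonacci number of generators instead of $d_n$.

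We prove a form of (\ref{eq:coord}) with exactly $d_n$ generators and with bounds for the coordinates. For odd $m\geq3$ the group $K_{2m-2}(\Z)$ is finite. Put
$$
\kappa_n=\max\prod_j\#K_{2m_j-2}(\Z),
$$
where the maximum is over all finite, possibly empty, sequences of odd integers $m_j\geq3$ with sum at most $n$.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. For every $n\geq2$ there are $\omega_1,\dots,\omega_{d_n}\in\mathcal Z_n$ and integers $a_i(\kk)$ which satisfy (\ref{eq:coord}) and, for all $i$ and $\kk$, the two inequalities
\begin{align}
|a_i(\kk)|&\leq\exp\bigl(C\,(nd_n/i)^{5/2}\bigr),\label{eq:first}\\
|a_i(\kk)|&\leq C^n\,n!\,\kappa_n.\label{eq:second}
\end{align}
\end{theorem}

Both inequalities are unconditional. By (\ref{eq:first}), for any $\epsilon>0$ all but $\epsilon d_n$ of the coordinates have $O((n/\epsilon)^{5/2})$ digits. The Kummer--Vandiver conjecture is equivalent to $\kappa_n=1$ for all $n$ (\cite{K}, \cite[VI.10]{We}). Under this conjecture (\ref{eq:second}) bounds every coordinate by $C^nn!$. The next proposition shows that the factor $n!$ cannot be lowered. Its hypothesis is automatic if $\dim L_n=d_n$.

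\begin{proposition}\label{prop:opt}
Let $n\geq4$. If (\ref{eq:coord}) holds with integers $a_i(\kk)$ and with $\Q$-linearly independent $\omega_i$, then $|a_i(\kk)|\geq(n-2)!/\pi^n$ for some $i$ and $\kk$.
\end{proposition}

The Main Theorem also bounds relations and generating sets.

\begin{corollary}\label{cor:main}
Let $H_n=C^nn!\,\kappa_n$ be the bound in (\ref{eq:second}).
\begin{enumerate}
\item The multiple zeta values of any $2d_n$ indices in $I_n$ satisfy a non-trivial linear relation whose coefficients are integers of absolute value at most $2d_nH_n$.
\item The group $\mathcal Z_n$ is generated by at most $d_n(1+\log_2(d_nH_n))$ multiple zeta values.
\item Every $\zeta(\kk)$ with $\kk\in I_n$ is a linear combination of Hoffman values whose coefficients are quotients of integers of absolute value at most $(d_nH_n)^{d_n}$.
\end{enumerate}
\end{corollary}

The statement one would like is (\ref{eq:second}) without $\kappa_n$ and without any hypothesis. We do not prove it. The factor $\kappa_n$ enters only through Proposition \ref{prop:cm}, and the bound for $K$-groups in \cite{So} is too weak to be of use here. We also prove no lower bound for $\dim L_n$.

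The proof runs as follows. The multiple zeta values of weight $n$ are coordinates of a real point of the rational vector space $W_n$ spanned by the weight $n$ parts of Drinfeld associators. This point of view goes back to \cite{Dr} and \cite{F1}. We need short integral vectors which span $W_n$. All but at most one dimension of $W_n$ is obtained from lower weights by bilinear operations of norm $O(n)$. For the remaining direction we use a different representative at each place of $\Q$. At a prime $p$ it comes from the Galois action on the pro-$p$ fundamental group of $\mathbf P^1-\{0,1,\infty\}$, and at infinity it comes from the multiple zeta values themselves. These representatives agree modulo the part already constructed, so they can be replaced by one short integral vector. This gives a quadratic recursion, whose solution grows like $n!$.

The local constructions are taken from earlier work: from Alekseev, Podkopaeva and \v Severa \cite{APS}, Ihara \cite{I2} and Sharifi \cite{Sh} at the primes, and from Drinfeld \cite[\S6]{Dr} at infinity. What we add is the archimedean estimate and the passage from local data to heights.

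Section \ref{sec:spaces} defines $W_n$ and the size of a rational subspace. Section \ref{sec:galois} treats the primes. Section \ref{sec:periods} treats the infinite place and bounds the size of $W_n$. The results stated above are deduced in the last section. The letter $C$ denotes an absolute constant greater than $1$, which may change from line to line.

\section{Spaces associated to associators}\label{sec:spaces}

\subsection{Review of results on associators}

Let $F$ be a field of characteristic zero. For $f\in F\langle\!\langle e_0,e_1\rangle\!\rangle$ we denote by $f[w]$ the coefficient of a word $w$, and by $f_n$ the homogeneous part of weight $n$. If $f$ is homogeneous of weight $n\geq1$, we put $\ell(f)=f[e_0^{n-1}e_1]$. For a polynomial $f$ over $\C$ we put $\|f\|=\sum_w|f[w]|$.

Let $M(F)$ be the set of Drinfeld associators over $F$ with parameter $\mu=1$. They are group-like series without linear terms. Let $\g=\oplus_n\g_n$ be the graded Grothendieck--Teichm\"uller Lie algebra over $\Q$. With $e_\infty=-e_0-e_1$, the space $\g_n$ consists of the Lie polynomials $\psi$ of weight $n$ such that
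\begin{gather}
\psi(e_0,e_1)+\psi(e_1,e_0)=0,\qquad
\psi(e_0,e_1)+\psi(e_1,e_\infty)+\psi(e_\infty,e_0)=0,\label{eq:hex}\\
\begin{split}
\psi(t_{12},t_{23}+t_{24})&+\psi(t_{13}+t_{23},t_{34})-\psi(t_{23},t_{34})\\
&-\psi(t_{12}+t_{13},t_{24}+t_{34})-\psi(t_{12},t_{23})=0.
\end{split}\label{eq:pent}
\end{gather}
The last equation takes place in the infinitesimal pure braid Lie algebra $\mathfrak t_4$.

Let $\partial_\psi$ be the derivation with $\partial_\psi e_0=0$ and $\partial_\psi e_1=[e_1,\psi]$. We put
$$
s_\psi f=\psi f+\partial_\psi f,\qquad\{\psi,\psi'\}=s_\psi\psi'-s_{\psi'}\psi.
$$
Then $s_\psi1=\psi$ and $[s_\psi,s_{\psi'}]=s_{\{\psi,\psi'\}}$. The bracket of $\g$ is $\{\ ,\ \}$. We use the following three facts.

(A1) {\bf Existence.} (\cite{Dr}, \cite{LM}.) The set $M(\Q)$ is not empty. The Knizhnik--Zamolodchikov associator $\Phi^{KZ}$ has real coefficients, and
$$
\Phi^{KZ}[w(\kk)]=(-1)^l\zeta(\kk),\qquad w(\kk)=e_0^{k_l-1}e_1\cdots e_0^{k_1-1}e_1.
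$$
The two series $\Phi^\pm=\Phi^{KZ}(\pm e_0/2\pi i,\pm e_1/2\pi i)$ belong to $M(\C)$.

(A2) {\bf Torsor structure.} (\cite[\S5]{Dr}.) For $\Phi\in M(F)$, the map $\psi\mapsto\exp(s_\psi)\Phi$ is a bijection from $\prod_n\g_n\otimes F$ to $M(F)$.

(A3) {\bf Generators.} (\cite{O}; see also \cite{Wi} and \cite{H}.) The Lie algebra $\g$ is generated by one element in each odd weight $m\geq3$. This is the generation statement of the Deligne--Drinfeld conjecture, which was proved in 2026.

By the regularization formula of \cite{LM}, each coefficient of $\Phi^{KZ}_n$ is a signed sum of at most $C^n$ multiple zeta values. Each multiple zeta value is at most $\zeta(2)$. Hence
\begin{equation}\label{eq:KZ}
\|\Phi^\pm_n\|\leq C^n.
\end{equation}
Let $\psi$ and $f$ be homogeneous of weights $a\geq1$ and $b$, and put $n=a+b$. If they have integer coefficients, so has $s_\psi f$. Moreover
\begin{equation}\label{eq:norm}
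\|s_\psi f\|\leq(2b+1)\|\psi\|\,\|f\|\leq2n\|\psi\|\,\|f\|.
\end{equation}

Let $J$ be the ideal generated by $e_1$. It contains $\g$, and it contains $\Phi-1$ for every associator $\Phi$. For $\psi\in J$ we have $s_\psi J\subset J^2$, and $\ell$ vanishes on the homogeneous elements of $J^2$. In particular $\ell$ vanishes on
$$
\g_n'=\sum_{a=1}^{n-1}\{\g_a,\g_{n-a}\}.
$$
For odd $m\geq3$ it does not vanish on $\g_m$ (\cite[\S6]{Dr}, or Proposition \ref{prop:real} below). So (A3) says that $\g'_n$ is the kernel of $\ell$ on $\g_n$ for odd $n\geq3$, and that $\g_n'=\g_n$ for all other $n$.

\subsection{Generators of $W_n$}

Let $W_n$ be the $\Q$-linear span of the $\Phi_n$ with $\Phi\in M(\Q)$, so that $W_0=\Q$. Let $W_n'$ be the span of the $s_\psi f$ with $\psi\in\g_a$, $f\in W_{n-a}$ and $1\leq a\leq n$. We fix $\Phi^0\in M(\Q)$.

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item We have $W_n=W_n'+\Q\Phi^0_n$, and $\Phi_n\in\Phi_n^0+W_n'\otimes F$ for every $F$ and every $\Phi\in M(F)$. If $n$ is odd, then $W_n=W_n'$.
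\item Choose $\sigma_m\in\g_m$ with $\ell(\sigma_m)\neq0$ for odd $m\geq3$, and $\gamma_b\in W_b$ with $W_b=W_b'+\Q\gamma_b$ for even $b\geq0$. Let $\mathcal N_n$ be the set of sequences $(m_1,\dots,m_r;b)$ with sum $n$, where $r\geq0$, the $m_j\geq3$ are odd and $b\geq0$ is even. Then $\#\mathcal N_n=d_n$, and $W_n$ is spanned by the vectors
\begin{equation}\label{eq:span}
s_{\sigma_{m_1}}\cdots s_{\sigma_{m_r}}\gamma_b,\qquad(m_1,\dots,m_r;b)\in\mathcal N_n.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\psi\in\g_a$ and $\Phi\in M(\Q)$. The weight $n$ part of $\exp(ts_\psi)\Phi$ is a polynomial in $t$ whose values at $t\in\Q$ lie in $W_n$. Its linear coefficient is $s_\psi\Phi_{n-a}$. Hence $W_n'\subset W_n$. Now write an arbitrary $\Phi\in M(F)$ as $\exp(s_\psi)\Phi^0$ and expand the exponential. This gives the first two assertions. For odd $n$ we have $\Phi_n^++\Phi_n^-=0$, and so $2\Phi^0_n\in W_n'$.

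2. The $\sigma_m$ generate $\g$. Therefore each $s_\psi$ with $\psi\in\g$ is a non-commutative polynomial in the $s_{\sigma_m}$, and the vectors (\ref{eq:span}) span $W_n$ by part 1 and induction on $n$. Finally
$$
\sum_n\#\mathcal N_n\,t^n=\Bigl(1-\frac{t^3}{1-t^2}\Bigr)^{-1}\frac1{1-t^2}=\frac1{1-t^2-t^3}.
$$
\end{proof}

\subsection{The size of a rational subspace}

We equip $\C^N$ with the $\ell^1$-norm. In the applications the coordinates are indexed by the words of a given weight.

\begin{definition}
The size $h(V)$ of a subspace $V\subset\Q^N$ is the minimum of $\sum_j\|b_j\|$ over all finite families of vectors $b_j\in V\cap\Z^N$ which span $V$.
\end{definition}

We use the sum of the norms, and not their maximum, so that no factor $\dim V'$ appears in the next lemma. Clearly $h(V_1+V_2)\leq h(V_1)+h(V_2)$.

\begin{lemma}\label{lem:round}
Let $V=V'+\Q v\subset\Q^N$. Suppose that $v+V'\otimes\Q_p$ meets $\Z_p^N$ for every prime $p$, and that $v+V'\otimes\C$ contains a vector of norm at most $R$. Then $h(V)\leq R+\frac32h(V')$.
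\end{lemma}

\begin{proof}
The image $\Lambda$ of $\Z^N$ in $\Q^N/V'$ is a lattice. The class of $v$ lies in $\Lambda\otimes\Z_p$ for all $p$, hence in $\Lambda$. So $v+V'$ contains an integral vector $v_0$. Taking a real part, we find $v_\infty\in v+V'\otimes\R$ with $\|v_\infty\|\leq R$.

Let $(b_j)$ be a family which realizes $h(V')$. Write $v_0-v_\infty=\sum x_jb_j$ with $x_j\in\R$, and choose integers $n_j$ with $|x_j-n_j|\leq\frac12$. The integral vector $v_0-\sum n_jb_j$ has norm at most $R+\frac12h(V')$. Together with the $b_j$ it spans $V$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $q_n>0$ satisfy $q_aq_b\leq q_{a+b}$. Let $A,B>0$, and let $u_n\geq0$ satisfy
$$
u_n\leq A^nn!\,q_n+Bn\sum_{a=1}^{n-1}u_au_{n-a}\qquad(n\geq1).
$$
Then $u_n\leq A_1^nn!\,q_n$, where $A_1$ depends only on $A$ and $B$.
\end{lemma}

\begin{proof}
Put $z_n=u_n/(n!\,q_n)$. Since $\binom na\geq n$ for $0<a<n$, we have $z_n\leq A^n+B\sum_{a=1}^{n-1}z_az_{n-a}$. By induction, $z_n$ is at most the $n$-th coefficient of the series $Z$ defined by $Z=At/(1-At)+BZ^2$ and $Z(0)=0$. This series converges near $t=0$ by the implicit function theorem.
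\end{proof}

\section{Galois action and denominators}\label{sec:galois}

\subsection{Review of results on the Galois action}

Fix a prime $p$. Let $\chi:\Gal(\bar\Q/\Q)\to\Z_p^\times$ be the cyclotomic character, and put $G=\ker\chi$. The geometric pro-$p$ fundamental group of $\mathbf P^1-\{0,1,\infty\}$ at the standard tangential base point is free on two generators $x,y$. An element $\sigma\in\Gal(\bar\Q/\Q)$ acts on it by $x\mapsto x^{\chi(\sigma)}$ and $y\mapsto f_\sigma^{-1}y^{\chi(\sigma)}f_\sigma$, where $f_\sigma$ lies in the commutator subgroup. We regard $f_\sigma(x,y)$ as a power series in $x-1$ and $y-1$ with coefficients in $\Z_p$ and constant term $1$.

(G1) {\bf Action on associators.} (\cite[\S\S4--5]{Dr}, \cite{I1}.) The pair $(\chi(\sigma),f_\sigma)$ belongs to the Grothendieck--Teichm\"uller group. Consequently, if $\Phi\in M(\Q_p)$ and
$$
\Phi'=\Phi\cdot f_\sigma(e^{e_0},\Phi^{-1}e^{e_1}\Phi),
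$$
then $\Phi'(e_0/\chi(\sigma),e_1/\chi(\sigma))\in M(\Q_p)$.

(G2) {\bf Filtration.} (\cite{I1}, \cite{I2}.) For $j\geq1$ let $G^j$ be the set of $\sigma\in G$ such that $f_\sigma-1$ has no terms of degree less than $j$. It is a normal subgroup of $\Gal(\bar\Q/\Q)$, and $G^1=G$. For $\sigma\in G^j$ let $\psi_j(\sigma)$ be the degree $j$ part of $f_\sigma$, with $x-1,y-1$ replaced by $e_0,e_1$. Then
$$
\psi_j:G^j\to(\g_j\otimes\Q_p)\cap\Z_p\langle e_0,e_1\rangle
$$
is a homomorphism with kernel $G^{j+1}$, and $\psi_j(\tau\sigma\tau^{-1})=\chi(\tau)^j\psi_j(\sigma)$ for $\tau\in\Gal(\bar\Q/\Q)$.

(G3) {\bf Soul\'e characters.} (\cite[\S6]{I1}, \cite{I2}.) Let $m\geq3$ be odd, and let $(\xi_r)$ be a compatible system of primitive $p^r$-th roots of unity. The Soul\'e character $\chi_m:G\to\Z_p$ is, modulo $p^r$, the Kummer character of
$$
\epsilon_{m,r}=\prod_{0<a<p^r,\ p\nmid a}(1-\xi_r^a)^{a^{m-1}}.
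$$
It satisfies $\chi_m(\tau\sigma\tau^{-1})=\chi(\tau)^m\chi_m(\sigma)$, and
$$
\chi_m(\sigma)=\pm(p^{m-1}-1)\,(m-1)!\;\ell(\psi_m(\sigma))\qquad(\sigma\in G^m).
$$

(G4) {\bf Relation to $K$-groups.} (\cite[\S6]{BK}, \cite[VI.8]{We}.) Let $p$ and $m\geq3$ be odd. Then $H^1(\Z[1/p],\Z_p(m))$ is free of rank one over $\Z_p$. The cyclotomic element of Deligne and Soul\'e, whose restriction to $G$ is $\pm\chi_m$, generates a submodule of index $\#H^2(\Z[1/p],\Z_p(m))$. This number is the $p$-part of $\#K_{2m-2}(\Z)$.

\subsection{Denominators of $p$-adic associators}

Let $\lambda$ be a positive integer which is a primitive root modulo $p^2$. For $p=2$ we take $\lambda=3$. Fix $\tau\in\Gal(\bar\Q/\Q)$ with $\chi(\tau)=\lambda$, and put
$$
B_p(n)=\sum_{j=1}^nv_p(\lambda^j-1),\qquad D_n=\prod_pp^{B_p(n)}.
$$
Gaussian binomial coefficients take integer values at $\lambda$, and $p$ divides $\lambda^j-1$ when $p-1$ divides $j$. Therefore, for $a,b\geq0$ and $k\geq1$,
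\begin{equation}\label{eq:B}
B_p(a)+B_p(b)\leq B_p(a+b),\qquad
v_p(k!)\leq\Bigl\lfloor\frac{k-1}{p-1}\Bigr\rfloor\leq B_p(k-1).
\end{equation}
For odd $p$ we have $B_p(n)=\sum_{i\geq0}\lfloor n/(p^i(p-1))\rfloor$. This is at most $pn/(p-1)^2$, and it vanishes for $p>n+1$. Also $B_2(n)\leq3n$. Mertens' estimate $\sum_{p\leq x}(\log p)/p=\log x+O(1)$ now gives $\log D_n\leq n\log n+O(n)$, that is,
\begin{equation}\label{eq:D}
D_n\leq C^nn!.
\end{equation}

The following argument, which uses an associator fixed by a Galois element, is that of \cite{APS}.

\begin{proposition}\label{prop:padic}
There is $\Phi^{(p)}\in M(\Q_p)$ such that $D_n\Phi^{(p)}_n$ has coefficients in $\Z_p$ for every $n$.
\end{proposition}

\begin{proof}
By (G1), $\tau$ defines a map $T:M(\Q_p)\to M(\Q_p)$ with $(T\Phi)_n=\lambda^{-n}(\Phi_n+P_n)$. Here $P_n$ is the weight $n$ part of $\Phi\cdot(f_\tau-1)$ evaluated at
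$$
x-1=e^{e_0}-1,\qquad y-1=\Phi^{-1}(e^{e_1}-1)\Phi.
$$
Thus $P_n$ is a $\Z_p$-linear combination of products of factors $\Phi_i$ and factors $e_0^k/k!$ or $e_1^k/k!$ with $k\geq1$. Each product contains at least one factor of the second kind. In particular $P_n$ depends only on the $\Phi_i$ with $i<n$.

We construct a fixed point of $T$. Suppose that $T\Phi$ and $\Phi$ agree in weights less than $n$, where $n\geq1$. By (A2), the element $\psi=(T\Phi-\Phi)_n/(1-\lambda^{-n})$ lies in $\g_n\otimes\Q_p$. Replace $\Phi$ by $\exp(s_\psi)\Phi$. This keeps the lower weights and adds $\psi$ to $\Phi_n$, so that $T\Phi$ and $\Phi$ now agree in weight $n$ as well. The process stabilizes in each weight, and its limit $\Phi\in M(\Q_p)$ is fixed by $T$.

For this $\Phi$ we have $(\lambda^n-1)\Phi_n=P_n$. Assume that the coefficients of $\Phi_i$ have valuation at least $-B_p(i)$ for $i<n$. Consider a product in $P_n$ whose factors of the two kinds have weights $i_s$ and $k_t$. Then $\sum i_s+\sum(k_t-1)\leq n-1$. By (\ref{eq:B}) its coefficients have valuation at least
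$$
-\sum_sB_p(i_s)-\sum_tB_p(k_t-1)\geq-B_p(n-1).
$$
Hence the coefficients of $\Phi_n$ have valuation at least $-B_p(n)$.
\end{proof}

\subsection{Leading coefficients of integral generators}

\begin{definition}
For odd $m\geq3$, let $c_m$ be the positive generator of the group $\ell(\g_m\cap\Z\langle e_0,e_1\rangle)$. Let $c_n^*$ be the maximum of $\prod_jc_{m_j}$ over all sequences of odd integers $m_j\geq3$ with sum at most $n$.
\end{definition}

We have $c^*_n\geq1$ and $c_a^*c_b^*\leq c_{a+b}^*$. Constants of this kind were introduced by Ihara \cite{I2}. The next proof follows \cite[\S2]{Sh}.

\begin{proposition}\label{prop:cm}
We have $c_m\leq C^m\,\#K_{2m-2}(\Z)$. Consequently $c_n^*\leq C^n\kappa_n$.
\end{proposition}

\begin{proof}
Fix $p$, and let $\nu_p$ be the least valuation of a value of $\chi_m$. We first bound $\nu_p$.

Let $p$ be odd, and suppose that $\chi_m\equiv0$ modulo $p^\nu$. The kernel of the restriction of $H^1(\Z[1/p],\Z/p^\nu(m))$ to $G$ is $H^1(\Z_p^\times,\Z/p^\nu(m))$. This group vanishes, because $-1\in\Z_p^\times$ acts by $-1$. So the cyclotomic element is divisible by $p^\nu$. By (G4) we get $\nu_p\leq v_p(\#K_{2m-2}(\Z))$.

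Let $p=2$. Since $3^{m-1}\equiv1$ modulo $4$, the number $\epsilon_{m,2}$ is $2$ times a fourth power in $\Q(i)$. No fourth root of $2$ lies in an abelian extension of $\Q$. Hence $\chi_m\not\equiv0$ modulo $4$, and $\nu_2\leq1$.

Now let $p$ be arbitrary. Choose $g_1\in G$ with $v_p(\chi_m(g_1))=\nu_p$, and put
$$
g_{j+1}=\tau g_j\tau^{-1}g_j^{-\lambda^j}\qquad(1\leq j\leq m-1).
$$
By (G2) we have $g_j\in G^j$. By (G3) we have $\chi_m(g_{j+1})=(\lambda^m-\lambda^j)\chi_m(g_j)$, and so
$$
v_p\bigl(\ell(\psi_m(g_m))\bigr)=\nu_p+B_p(m-1)-v_p((m-1)!).
$$
The element $\psi_m(g_m)$ lies in $(\g_m\otimes\Q_p)\cap\Z_p\langle e_0,e_1\rangle=(\g_m\cap\Z\langle e_0,e_1\rangle)\otimes\Z_p$. Therefore the right hand side is an upper bound for $v_p(c_m)$. Taking the product over $p$, we obtain
$$
c_m\leq2\,\#K_{2m-2}(\Z)\,\frac{D_{m-1}}{(m-1)!},
$$
and (\ref{eq:D}) completes the proof.
\end{proof}

We also need a crude bound which does not involve $K$-groups.

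\begin{proposition}\label{prop:crude}
We have $c_m\leq(8m)^{m2^m}$. Consequently $\log c_n^*\leq Cn^22^n$.
\end{proposition}

\begin{proof}
We write $\g_m$ as the kernel of an integer matrix whose $2^m$ columns are indexed by the words of weight $m$.

A polynomial $\psi$ of weight $m$ is a Lie polynomial if and only if the Dynkin bracketing map sends it to $m\psi$. This condition and (\ref{eq:hex}) contribute at most $6\cdot2^m$ to the norm of a column.

For (\ref{eq:pent}), recall that $\mathfrak t_4=\mathfrak f\rtimes\mathfrak t_3$, where $\mathfrak f$ is free on $t_{14},t_{24},t_{34}$. Let $\mathfrak t_4$ act on $\Q\langle t_{14},t_{24},t_{34}\rangle$, with $\mathfrak f$ acting by left multiplication and $\mathfrak t_3$ by derivations. For a Lie polynomial $\psi$ of weight $m$, the left hand side of (\ref{eq:pent}) lies in $\mathfrak f$, as one sees by setting $t_{i4}=0$. So it vanishes if and only if it annihilates $1$. Each generator of $\mathfrak t_3$ sends each $t_{i4}$ to $0$ or to a commutator of two letters. Hence every $t_{ij}$ acts by an integer matrix, and multiplies norms by at most $2m$ in weights less than $m$. Thus (\ref{eq:pent}) contributes at most $5(4m)^m$ to the norm of a column.

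Every column therefore has norm at most $(8m)^m$. By Hadamard's inequality every minor has absolute value at most $(8m)^{m2^m}$. By Cramer's rule, $\g_m$ is spanned by vectors whose non-zero entries are minors up to sign. On one of them $\ell$ does not vanish.
\end{proof}

\section{Periods and short integral vectors}\label{sec:periods}

\subsection{Generators arising from periods}

Following \cite[\S6]{Dr}, we obtain generators of $\g\otimes\C$ by comparing $\Phi^+$ with $\Phi^-$. We need a bound for their norms.

\begin{proposition}\label{prop:real}
For odd $m\geq3$ there is $\eta_m\in\g_m\otimes\C$ with $\ell(\eta_m)=1$ and $\|\eta_m\|\leq C^mm!$.
\end{proposition}

\begin{proof}
By (A2) we can write $\Phi^+=\exp(s_\varphi)\Phi^-$, where $\varphi=\sum_a\varphi_a$ and $\varphi_a\in\g_a\otimes\C$. Let $E_{r,n}$ be the weight $n$ part of $s_\varphi^r\Phi^-/r!$, and put $y_n=\sum_{r\geq0}\|E_{r,n}\|$. For $r,n\geq1$ we have
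$$
E_{r,n}=\frac1r\sum_{a=1}^ns_{\varphi_a}E_{r-1,n-a}.
$$
The term with $a=n$ equals $\varphi_n$ if $r=1$ and vanishes otherwise. Hence
\begin{equation}\label{eq:R}
\Phi_n^+=\Phi_n^-+\varphi_n+R_n,
\end{equation}
where $R_n$ is the sum over $r$ of the terms with $a<n$. By (\ref{eq:norm}) the norms of these terms add up to at most
$$
T_n=2n\sum_{a=1}^{n-1}\|\varphi_a\|\,y_{n-a}.
$$
With the constant of (\ref{eq:KZ}) we get $\|\varphi_n\|\leq2C^n+T_n$ and $y_n\leq C^n+\|\varphi_n\|+T_n$. So $u_n=\|\varphi_n\|+y_n$ satisfies
$$
u_n\leq5C^n+6n\sum_{a=1}^{n-1}u_au_{n-a}.
$$
Lemma \ref{lem:growth} with $q_n=1$ gives $\|\varphi_n\|\leq C^nn!$.

We have $E_{r,j}\in J$ for $j\geq1$, and so $R_n\in J^2$. For odd $m\geq3$, (\ref{eq:R}) now gives $\ell(\varphi_m)=-2\zeta(m)/(2\pi i)^m$. We take $\eta_m=\varphi_m/\ell(\varphi_m)$.
\end{proof}

\subsection{The size of $W_n$}

We can now combine all the places.

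\begin{theorem}\label{thm:size}
For $n\geq1$ we have $h(\g_n)+h(W_n)\leq C^nn!\,c_n^*$.
\end{theorem}

\begin{proof}
Put $u_n=h(\g_n)+h(W_n)$ and $S_n=\sum_{a=1}^{n-1}u_au_{n-a}$. We apply the bracket and the operators $s_\psi$ to families which realize the sizes in lower weights. By (\ref{eq:norm}),
$$
h(\g_n')\leq4nS_n,\qquad h(W_n')\leq h(\g_n)+2nS_n.
$$

Let $n\geq3$ be odd, and choose $v\in\g_n$ with integer coefficients and $\ell(v)=c_n$. Then $\g_n=\g'_n+\Q v$, and $v+\g_n'\otimes\C$ contains $c_n\eta_n$. Lemma \ref{lem:round} and Proposition \ref{prop:real} give
$$
h(\g_n)\leq C^nn!\,c_n^*+6nS_n.
$$
For the other $n$ this inequality holds because $\g_n=\g_n'$.

Next take $v=D_n\Phi^0_n$. By Proposition \ref{prop:W} we have $W_n=W_n'+\Q v$. By the same proposition, $v+W_n'\otimes\Q_p$ contains $D_n\Phi_n^{(p)}$, which is integral by Proposition \ref{prop:padic}, and $v+W_n'\otimes\C$ contains $D_n\Phi_n^+$. Lemma \ref{lem:round}, (\ref{eq:KZ}) and (\ref{eq:D}) give
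$$
h(W_n)\leq C^nn!+\tfrac32h(\g_n)+3nS_n.
$$
Altogether $u_n\leq C^nn!\,c_n^*+18nS_n$. We conclude by Lemma \ref{lem:growth} with $q_n=c_n^*$.
\end{proof}

\section{Proof of Main Theorem}

Let $\rho=1.3247\ldots$ be the real root of $x^3=x+1$. The recursion $d_{j+3}=d_{j+1}+d_j$ shows that $d_j\leq\rho^j$ for $j\geq0$ and $d_j\geq\rho^{j-4}$ for $j\geq2$. The next lemma rests on the fact that most sequences in $\mathcal N_n$ have only small entries.

\begin{lemma}\label{lem:most}
For $n\geq2$ the space $W_n$ is spanned by integral vectors $f^1,\dots,f^{d_n}$ with $\|f^i\|\leq\exp(C(nd_n/i)^{5/2})$.
\end{lemma}

\begin{proof}
In Proposition \ref{prop:W} take $\gamma_0=1$. Take $\sigma_m$ and the other $\gamma_b$ from families which realize $h(\g_m)$ and $h(W_b)$. By Theorem \ref{thm:size} and Proposition \ref{prop:crude}, the element of weight $a\geq2$ chosen in this way has norm at most $\exp(Ca^22^a)$.

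For $S=(m_1,\dots,m_r;b)\in\mathcal N_n$ put $t(S)=\sum_jm_j^22^{m_j}+b^22^b$. The vector (\ref{eq:span}) is integral. By (\ref{eq:norm}) its norm is at most $(2n)^n\exp(Ct(S))$.

A given integer $a\geq2$ occurs at most $(n+1)\rho^{n-a}$ times in total as an entry of the sequences in $\mathcal N_n$. Indeed, if the preceding entries have sum $j$, there are at most $d_j$ choices for them, and at most $d_{n-a-j}$ choices for the entries which follow. The function $x^{2/5}$ is subadditive, and $2^{2/5}=1.3195\ldots<\rho$. Hence
$$
\sum_{S\in\mathcal N_n}t(S)^{2/5}\leq(n+1)\rho^n\sum_{a\geq2}a\,\bigl(2^{2/5}/\rho\bigr)^a\leq Cnd_n.
$$
Number the sequences so that $t(S_1)\geq t(S_2)\geq\cdots$. Then $i\,t(S_i)^{2/5}\leq Cnd_n$. Let $f^i$ be the vector attached to $S_i$. Since $i\leq d_n$, the factor $(2n)^n$ can be absorbed by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
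For $f$ of weight $n$ put
$$
\pr(f)=\bigl((-1)^lf[w(\kk)]\bigr)_{\kk\in I_n},
$$
where $l$ is the length of $\kk$. This map preserves integrality and does not increase norms. Put $V=\pr(W_n)$, $d=\dim V\leq d_n$ and $\Lambda=V\cap\Z^{I_n}$. By (A1) and Proposition \ref{prop:W}, the real vector
$$
z=(\zeta(\kk))_{\kk\in I_n}=(2\pi i)^n\pr(\Phi_n^+)
$$
lies in $V\otimes\R$.

Let $\mu_1\geq\dots\geq\mu_d$ be the successive minima of $\Lambda$, listed in decreasing order. Theorem \ref{thm:size} and Proposition \ref{prop:cm} give
$$
\mu_i\leq h(W_n)\leq C^nn!\,\kappa_n.
$$
The vectors $\pr(f^j)$ with $j\geq i$ span a space of dimension at least $d-i+1$. So Lemma \ref{lem:most} gives
$$
\mu_i\leq\exp\bigl(C(nd_n/i)^{5/2}\bigr).
$$
By a lemma of Mahler \cite[Chapter V, Lemma 8]{Ca}, $\Lambda$ has a $\Z$-basis $a_1,\dots,a_d$ with $\|a_i\|\leq d\mu_i\leq2^n\mu_i$. After increasing $C$, the entries $a_i(\kk)$ of these vectors satisfy (\ref{eq:first}) and (\ref{eq:second}).

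Write $z=\sum_{i\leq d}\omega_ia_i$. Since $\Lambda$ is a direct summand of $\Z^{I_n}$, its coordinate functions extend to integral linear forms on $\Z^{I_n}$. Hence $\omega_i\in\mathcal Z_n$. We put $\omega_i=0$ and $a_i=0$ for any $i$ with $d<i\leq d_n$. Then (\ref{eq:coord}) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $a(\kk)=(a_1(\kk),\dots,a_d(\kk))\in\Z^d$. These vectors span $\Q^d$. Every linear relation among them holds for the $\zeta(\kk)$.

1. Apply Siegel's lemma to at most $d_n$ equations in $2d_n$ unknowns, with coefficients bounded by $H_n$.

2. Choose $d$ independent vectors $a(\kk)$. By Hadamard's inequality they generate a subgroup of index at most $(d_nH_n)^{d_n}$ in $\Z^d$. As long as some $a(\kk)$ lies outside the subgroup, we add it to the generators. Each step divides the index by at least $2$.

3. By \cite{H}, every admissible word is a linear combination of Hoffman words modulo the confluence relations. By \cite{F2}, every associator satisfies these relations. So they hold on $V$, and the $a(\kk)$ with all $k_j\in\{2,3\}$ span $\Q^d$. Choose a basis among them, and apply Cramer's rule and Hadamard's inequality.
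\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Since the $\omega_i$ are independent, the coordinates define an injective homomorphism $\mathcal Z_n\to\Z^{d_n}$. For even $b\geq2$, the value $\zeta(2,\dots,2)$ of weight $b$ is $\pi^b/(b+1)!$. Hence $\zeta(b)=r_b\,\zeta(2,\dots,2)$ with a rational number $r_b\geq(b+1)!/\pi^b$.

If $n$ is even, the coordinate vector of $\zeta(n)$ is $r_n$ times a non-zero integral vector. If $n$ is odd, the harmonic product gives
$$
\zeta(3,n-3)+\zeta(n-3,3)+\zeta(n)=r_{n-3}\,\zeta(3)\zeta(2,\dots,2),
$$
and it shows that $\zeta(3)\zeta(2,\dots,2)$ is a non-zero element of $\mathcal Z_n$. So one of the three values on the left has a coordinate of absolute value at least $r_{n-3}/3$. In both cases we have found a coordinate of absolute value at least $(n-2)!/\pi^n$.
\end{proof}

\end{document}
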